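# A short proof of the storage–bandwidth trade-off for multiple failures in clustered storage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abdrashitov, Prakash and Médard determined the capacity of a clustered storage system under functional repair of $t$ nodes at a time. They also proved a sharper bound for exact repair, which is tight at both ends of the trade-off. We give short, self-contained proofs of these results. Achievability under functional repair becomes a count of linearly independent vectors, with no flow graph, max-flow min-cut theorem or network coding theorem. The exact-repair bound follows from the chain rule in the natural order. A short additional argument removes the original assumption that the number of repairs is bounded in advance.

## 1. The theorem

Fix integers $1\le k\le d<n$, $\ \ell\ge0$, $\ 1\le t\le m-\ell$ and $\alpha,\beta\ge1$. A file in $\mathbb F_q^B$ is encoded on $n$ clusters, numbered $0,\dots,n-1$. Each cluster has $m$ nodes, numbered $1,\dots,m$, and each node stores $\alpha$ symbols of $\mathbb F_q$.

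A *repair* is specified by a cluster, any $t$ failed nodes in it, any $\ell$ other nodes in it (the *local helpers*), and any $d$ other clusters (the *helper clusters*). Each helper cluster sends $\beta$ symbols computed from its content. The new contents of the failed nodes are computed from these $d\beta$ symbols and the $\ell\alpha$ symbols of the local helpers.

A *functional-repair code for $T$ repairs* ensures that any $k$ clusters determine the file after any sequence of at most $T$ repairs. Its maps may depend on the sequence so far and need not be linear. In an *exact-repair code*, every repair also restores the lost contents.

Write $m-\ell=at+b$ with $0\le b<t$, and put

$$B_F=\ell k\alpha+\sum_{i=0}^{k-1}\Big(a\min\{t\alpha,(d-i)\beta\}+\min\{b\alpha,(d-i)\beta\}\Big),$$

$$B_E=\ell k\alpha+(m-\ell)\sum_{i=0}^{k-1}\min\Big\{\alpha,\frac{(d-i)\beta}{t}\Big\}.$$

**Theorem** (Abdrashitov–Prakash–Médard [1]).

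**(a)** Every functional-repair code for $T\ge k\lceil (m-\ell)/t\rceil$ repairs has $B\le B_F$.

**(b)** For every $T$ and every sufficiently large field, there is a linear functional-repair code for $T$ repairs with $B=B_F$.

**(c)** Every exact-repair code has $B\le B_E$.

**(d)** The bound in (c) is attained at the minimum-storage (MSR) point $t\alpha=(d-k+1)\beta$ and at the minimum-bandwidth (MBR) point $t\alpha=d\beta$.

As usual, (d) concerns the normalized trade-off: the field may be large, and $(\alpha,\beta)$ may be scaled by a common factor. The model in [1] also excludes dependence among the nodes of a cluster. Our upper bounds do not need this convention, and Section 6 checks it for our codes.

## 2. Previous proofs and what is new

The case $m=1$ of (a) and (b) is due to Dimakis et al. [3]. The case $t=1$ of the theorem is in [2], and $\ell=m-t$ was studied in [4]. The only proof of the general theorem that I know is the original one [1]. Work on related models, such as [5, 6], also uses information flow graphs.

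The proof in [1] has two difficult steps. The contribution of this paper is a simpler argument for each.

**Part (b).** The original proof bounds every cut of an information flow graph. It sorts the nodes of each cluster by repair time, groups them into batches, bounds the local contribution of every batch, and optimizes in two cases [1, Appendix C]. It then invokes the multicast theorem of network coding [7].

We exhibit $B_F$ independent vectors directly. The count uses one integer per cluster and the local helpers of just one repair. The formula (1) below matches this count and also gives (a).

**Part (c).** The original proof expands the chain rule in a special order. That order is built by repeatedly minimizing a conditional entropy over pairs consisting of a node and a set of nodes [1, Lemma III.1 and Appendix A]. We show that the natural order works, so the lemma and its appendix are unnecessary.

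We also strengthen (b): one finite field supports infinitely many repairs (Section 6). This was known for classical regenerating codes [8] (see also [9]), for cooperative codes [10], and for clusters with $t=1$ and $\ell=m-1$ [2]. I have not seen it proved for general $m,\ell,t$.

**Borrowed ideas.** The greedy choice of vectors in Section 4 is that of the generic network codes of Li, Yeung and Cai [11]. Ordering the clusters by a first time comes from the cut arguments of [1–3]. The averaging in (c) is the standard argument behind the inequalities of Han and Shearer [12, 13]. The codes for (d) are known [1, 2, 14, 15], and we include short verifications. No cited result is used without proof.

## 3. One formula, and the proof of (a)

For $0\le i<k$ define

$$\varphi_i(s)=s(d-i)\beta+\max\{\ell,\ m-st\}\,\alpha,\qquad C_i=\min_{s=0,1,2,\dots}\varphi_i(s).$$

Then

$$B_F=C_0+\dots+C_{k-1}.\tag{1}$$

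Indeed, put $c=(d-i)\beta$. The sequence $\varphi_i(s)$ starts at $m\alpha$. Its increments are $c-t\alpha$ ($a$ times), then $c-b\alpha$ (once), and then $c$ forever. These are nondecreasing, so the minimum is reached by taking all the negative increments. Hence $C_i=\ell\alpha+a\min\{t\alpha,c\}+\min\{b\alpha,c\}$.

**Proof of (a).** Choose $s_i\le\lceil(m-\ell)/t\rceil$ with $\varphi_i(s_i)=C_i$. For $i=0,\dots,k-1$ in turn, repair cluster $i$ exactly $s_i$ times. Always use nodes $1,\dots,\ell$ as local helpers, and include clusters $0,\dots,i-1$ among the helper clusters. Let the failed sets cover as many nodes as possible, so that $\max\{\ell,m-s_it\}$ nodes are untouched.

Given the final contents of clusters $0,\dots,i-1$, the final content of cluster $i$ is determined by its untouched nodes and the $s_i(d-i)\beta$ symbols sent by the other helper clusters. These are $C_i$ symbols in all. So $\sum_iC_i=B_F$ symbols determine $k$ clusters, and hence the file. Thus $q^B\le q^{B_F}$. ∎

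## 4. Proof of (b)

### The code

Take $B=B_F$. Each symbol will be a linear form in the file, that is, a vector in $V=\mathbb F_q^B$. The $B$ file symbols form a basis of $V$. We create all other symbols one at a time, each as a linear combination of its *inputs*:

- the inputs of an initially stored symbol are the file symbols;
- the inputs of a symbol sent by a helper cluster are the $m\alpha$ symbols then stored in that cluster;
- the inputs of a symbol written by a repair are the $d\beta+\ell\alpha$ symbols that the repair downloads.

Separately created symbols count as different even if their vectors coincide. We choose a new symbol $v$ with input set $P$ by the following rule.

> **Rule.** Take $v\in\operatorname{span}P$ such that, for every set $A$ of earlier symbols, $v\in\operatorname{span}A$ only if $P\subseteq\operatorname{span}A$.

There are at most $M_T=B+nm\alpha+T(d\beta+t\alpha)$ symbols, so at most $2^{M_T}$ subspaces are forbidden. Each meets $\operatorname{span}P$ in a proper subspace, and so covers at most a fraction $1/q$ of it. The rule can therefore be followed whenever $q>2^{M_T}$.

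Part (b) is the case $p=k$ of the following lemma.

**Lemma.** At any time, any $p\le k$ clusters span a space $W$ of dimension at least $C_0+\dots+C_{p-1}$.

**Proof.** By (1) we may assume $W\ne V$. Call a symbol, past or present, *red* if it lies in $W$. Call a created symbol *fresh* if it is red but one of its inputs is not. The rule places a fresh symbol outside the span of the earlier red symbols, because that span lies in $W$ and so misses an input. Hence the fresh symbols are linearly independent vectors of $W$. It remains to count them.

Call a cluster red when all the symbols it stores are red. Call a repair red if all the symbols it downloads are red. List the clusters that have ever been red in order of the first time they are red, breaking ties arbitrarily. The list has at least $p$ entries.

Take the cluster with $i<p$ predecessors on the list. Consider its history up to and including the first time it is red, and let $s$ be the number of its red repairs in that period.

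*Received symbols.* At the start of each of these $s$ repairs, only the $i$ predecessors can be red. So at least $d-i$ helper clusters are not red, although the symbols they send are. This gives $s(d-i)\beta$ fresh symbols.

*Stored symbols.* A red stored symbol is fresh unless a red repair wrote it. (For initially stored symbols this uses $W\neq V$.) At the end of the period all $m$ nodes hold red symbols, and red repairs have written to at most $st$ nodes. So the cluster has stored at least $(m-st)\alpha$ fresh symbols. It has also stored at least $\ell\alpha$. For $s=0$ this follows from $m\ge\ell$. For $s\ge1$, the local helpers of the *first* red repair hold $\ell\alpha$ red symbols that no red repair wrote.

Thus this cluster has received or stored at least $\varphi_i(s)\ge C_i$ fresh symbols. Different clusters receive and store different symbols, so summing over $i<p$ proves the lemma. ∎

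## 5. Exact repair

### Proof of (c)

Let the file be uniformly random, and measure entropy to base $q$. Let $Y_{ij}$ be the content of node $j$ of cluster $i$. Order the nodes lexicographically, and let $h_{ij}\le\alpha$ be the entropy of $Y_{ij}$ given all earlier nodes. By the chain rule,

$$B=\sum_{i<k}\sum_{j=1}^m h_{ij}.$$

Fix $i<k$. Let $U$ be the contents of clusters $0,\dots,i-1$ together with nodes $1,\dots,\ell$ of cluster $i$. Let $R$ consist of $t$ indices $j>\ell$ with the largest values of $h_{ij}$. Then

$$\sum_{j\in R}h_{ij}\ \le\ H\big((Y_{ij})_{j\in R}\mid U\big)\ \le\ (d-i)\beta .$$

For the first inequality, expand the middle term by the chain rule in increasing order of $j$. Each $Y_{ij}$ is then conditioned on a subset of the earlier nodes, so it contributes at least $h_{ij}$. For the second, repair $R$ exactly, using local helpers $1,\dots,\ell$ and helper clusters that include $0,\dots,i-1$. All but $(d-i)\beta$ of the downloaded symbols are functions of $U$.

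The mean of $h_{ij}$ over $j>\ell$ is at most its mean over $R$, and hence at most $\min\{\alpha,(d-i)\beta/t\}$. The indices $j\le\ell$ contribute at most $\ell\alpha$. Summing over $i$ gives $B\le B_E$. ∎

### Proof of (d)

A *classical code* with parameters $(\alpha,\beta')$ is a subspace $\mathcal R\subseteq(\mathbb F_q^\alpha)^n$ with two properties. Any $k$ of the $n$ blocks determine the codeword. Each block can be recovered from any $d$ others, each of which sends $\beta'$ symbols. Call the code *optimal* if $\dim\mathcal R=\sum_{i<k}\min\{\alpha,(d-i)\beta'\}$.

**Lifting to clusters** [1, 2]. *If $q\ge\max\{m,n\}$, any optimal classical code with parameters $(\alpha,\beta/t)$ yields an exact-repair code with $B=B_E$.*

Let $\mathcal M\subseteq(\mathbb F_q^\alpha)^n$ consist of $\alpha$ parallel copies of an $[n,k]$ Reed–Solomon code. The file is a polynomial

$$G(z)=\sum_{e=0}^{m-1}g_ez^e,\qquad g_e\in\mathcal M\ \text{ for } e<\ell,\qquad g_e\in\mathcal R\ \text{ for } e\ge\ell .$$

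These polynomials form a space of dimension $B_E$. Fix distinct $z_1,\dots,z_m\in\mathbb F_q$, and store block $i$ of $G(z_j)$ in node $j$ of cluster $i$. By interpolation, each cluster knows its block of every $g_e$. So any $k$ clusters determine $G$.

To repair node $j$ with local helper set $L$, solve the Vandermonde system $z_j^e=\sum_{h\in L}\mu_hz_h^e$ for $0\le e<\ell$. Then

$$G(z_j)-\sum_{h\in L}\mu_hG(z_h)\in\mathcal R .$$

Each helper cluster knows its block of this codeword. The damaged cluster therefore recovers its own block with $\beta/t$ symbols from each helper cluster. Adding back the local terms gives node $j$. Doing this for all $t$ failed nodes costs $\beta$ symbols per helper cluster.

It remains to supply optimal classical codes at the two points. Below, the $\lambda$'s are distinct elements of a sufficiently large field.

**The MBR code** ([14], in polynomial form). Here $\alpha=d$ and $\beta'=1$. Take the symmetric polynomials $f(x,y)$ whose monomials $x^uy^v$ satisfy $u,v<d$ and $\min\{u,v\}<k$. They form a space of dimension $\sum_{u<k}(d-u)$. Block $i$ is the polynomial $f(\lambda_i,y)$.

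To repair block $i$, helper $h$ sends $f(\lambda_h,\lambda_i)=f(\lambda_i,\lambda_h)$, and $d$ such values determine the block. If $k$ blocks vanish, then by symmetry $f$ is divisible by the product of the corresponding $k$ factors $(x-\lambda_i)(y-\lambda_i)$. A nonzero such $f$ would have its lexicographically leading monomial divisible by $x^ky^k$. So $f=0$, and any $k$ blocks determine $f$.

**The MSR code** [15]. Put $r=d-k+1$, $\alpha=r^n$ and $\beta'=r^{n-1}$. Block $i$ has coordinates $c_{i,u}$ indexed by $u=(u_0,\dots,u_{n-1})\in\{1,\dots,r\}^n$, subject to

$$\sum_{i}\lambda_{i,u_i}^{e}\,c_{i,u}=0\qquad\text{for all } u \text{ and } 0\le e<n-k .$$

For each $u$ this is a Vandermonde system. So the dimension is $k\alpha$, and any $k$ blocks determine the rest.

To repair block $i$, fix $(u_h)_{h\ne i}$ and sum the equations over $u_i$:

$$\sum_{u_i}\lambda_{i,u_i}^{e}\,c_{i,u}+\sum_{h\ne i}\lambda_{h,u_h}^{e}\Big(\sum_{u_i}c_{h,u}\Big)=0 .$$

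Each helper sends its bracketed sum. This leaves a square Vandermonde system in $r+(n-1-d)=n-k$ unknowns, which include $r$ coordinates of block $i$. The $r^{n-1}$ choices of $(u_h)_{h\neq i}$ recover the whole block.

Parallel copies of either code give all multiples of its parameters. This proves (d) and completes the proof of the theorem. ∎

## 6. Complements

### Infinitely many repairs over one field

**Proposition.** If $q>2^{M_1}$, where $M_1=B_F+nm\alpha+d\beta+t\alpha$, then a single linear code with $B=B_F$ satisfies the Lemma after every finite sequence of repairs.

**Proof.** During the initial encoding, call all existing symbols *live*. During a repair, call a symbol live if it was stored when that repair began or has been created since. At most $M_1$ symbols are live at once, and inputs are always live.

Create the symbols of each step in a fixed order, and impose the rule only for sets $A$ of live symbols. Since $q>2^{M_1}$, this restricted rule can be followed forever. For each such $A$ it gives

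$$\operatorname{rank}(A\cup\{v\})=\min\{\operatorname{rank}A+1,\ \operatorname{rank}(A\cup P)\}.$$

By induction, the rank of every set of live symbols is determined by the sequence of repairs. It depends neither on the field nor on the choices made.

Fix a finite sequence of repairs. The construction of Section 4, over a large enough field, is one way to obey the restricted rule, and its ranks satisfy the Lemma. Hence so do ours. ∎

We have not tried to optimize the field size or the time needed to choose the vectors.

### No dependence within a cluster

If $t\alpha>d\beta$, no code can keep the $m\alpha$ symbols of a cluster independent, since after a repair $\ell+t$ nodes are functions of $\ell\alpha+d\beta$ symbols. So the convention of [1] concerns the range $t\alpha\le d\beta$. In that range $C_0=m\alpha$, and the Lemma with $p=1$ shows that our functional-repair codes satisfy it at all times.

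In both classical codes, each block takes every value in $\mathbb F_q^\alpha$. For the MSR code this holds because any $k$ blocks can be prescribed freely. For the MBR code, use $f=1$ and $f=x^v+y^v$ with $1\le v<d$. The same holds for $\mathcal M$. So in the lifted codes each cluster takes every value in $\mathbb F_q^{m\alpha}$.

### The gap between the two bounds

The function $\varphi_i$ is affine on $[0,(m-\ell)/t]$ and increasing afterwards. Comparing the two endpoints gives the second of the formulas

$$B_F=\sum_{i<k}\ \min_{s\in\mathbb Z_{\ge0}}\varphi_i(s),\qquad B_E=\sum_{i<k}\ \min_{s\in\mathbb R_{\ge0}}\varphi_i(s).$$

The separation between functional and exact repair found in [1] is therefore an integrality gap. We have $B_E<B_F$ exactly when $(m-\ell)/t$ is not an integer and some $\varphi_i$ starts with negative slope, that is, when $t\nmid m-\ell$ and $(d-k+1)\beta<t\alpha$.

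## References

1. V. Abdrashitov, N. Prakash, M. Médard, *The storage vs repair bandwidth trade-off for multiple failures in clustered storage networks*, IEEE Information Theory Workshop, 2017. arXiv:1708.05474.
2. N. Prakash, V. Abdrashitov, M. Médard, *The storage versus repair-bandwidth trade-off for clustered storage systems*, IEEE Trans. Inf. Theory 64 (2018). arXiv:1701.04909.
3. A. G. Dimakis, P. B. Godfrey, Y. Wu, M. J. Wainwright, K. Ramchandran, *Network coding for distributed storage systems*, IEEE Trans. Inf. Theory 56 (2010).
4. M. Gerami, M. Xiao, M. Skoglund, *Two-layer coding in distributed storage systems with partial node failure/repair*, IEEE Commun. Lett. (2017).
5. M. Zorgui, Z. Wang, *Centralized multi-node repair regenerating codes*, arXiv:1706.05431.
6. L. Zhou, Z. Zhang, *Rack-aware regenerating codes with multiple erasure tolerance*, arXiv:2106.03302.
7. R. Koetter, M. Médard, *An algebraic approach to network coding*, IEEE/ACM Trans. Netw. 11 (2003).
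8. Y. Wu, *Existence and construction of capacity-achieving network codes for distributed storage*, IEEE J. Sel. Areas Commun. 28 (2010).
9. M. Gao, K. W. Shum, *Regenerating codes with minimal disk I/O cost achieving optimal tradeoff between storage and repair bandwidth*, arXiv:2601.09300.
10. K. W. Shum, Y. Hu, *Cooperative regenerating codes*, IEEE Trans. Inf. Theory 59 (2013).
11. S.-Y. R. Li, R. W. Yeung, N. Cai, *Linear network coding*, IEEE Trans. Inf. Theory 49 (2003).
12. T. S. Han, *Nonnegative entropy measures of multivariate symmetric correlations*, Information and Control 36 (1978).
13. F. R. K. Chung, R. L. Graham, P. Frankl, J. B. Shearer, *Some intersection theorems for ordered sets and graphs*, J. Combin. Theory Ser. A 43 (1986).
14. K. V. Rashmi, N. B. Shah, P. V. Kumar, *Optimal exact-regenerating codes for distributed storage at the MSR and MBR points via a product-matrix construction*, IEEE Trans. Inf. Theory 57 (2011).
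15. M. Ye, A. Barg, *Explicit constructions of high-rate MDS array codes with optimal repair bandwidth*, IEEE Trans. Inf. Theory 63 (2017).
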